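# Contraction in Every Norm, and Without a Promise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fearnley, Gordon, Mehta and Savani reduced the problem of finding a fixpoint of a contraction map to following a unique potential line. Their theorem has three hypotheses: the map is piecewise linear, the norm is an $\ell_p$ norm, and contraction is promised. We show that any two of them can be dropped together.

For piecewise linear maps and every norm, the total problem of finding a fixpoint or two points that violate contraction is in $\mathsf{UEOPL}$. For general arithmetic circuits and every norm, the promise problem has a randomized reduction to a unique potential line. For general circuits and every fixed $\ell_p$ norm, the total problem can be solved in deterministic polynomial time, with the dimension part of the input. The last result removes the promise from the recent polynomial-time algorithms, and so solves the $\ell_p$ cases of the problem in the form posed by Daskalakis and Papadimitriou. All three results come from one self-reduction, which is valid in every normed space.

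## 1 Introduction

**Contraction as a total search problem.** Daskalakis and Papadimitriou [DP11] defined Contraction as one of the motivating problems for the class $\mathsf{CLS}$. The input is a circuit for a self-map of the cube. A solution is an approximate fixpoint, or a pair of points showing that the map does not contract. They proposed it as a candidate $\mathsf{CLS}$-complete problem, and it is complete when the norm is replaced by a metric given in the input [DTZ18].

**Unique potential lines.** Fearnley, Gordon, Mehta and Savani [FGMS18] reduced the promise problem for piecewise linear $\ell_p$ contractions to instances of EndOfPotentialLine with a single line. The corresponding class is now called $\mathsf{PromiseUEOPL}$, and its total counterpart is $\mathsf{UEOPL}$ [FGMS20].

Their proof restricts the map to axis-parallel slices. In a general norm such a restriction need not contract. Moreover, when the promise fails, their proof does not produce a violating pair. They asked how to obtain such a pair, and how to handle circuits that are not piecewise linear. The later version [FGMS20] obtains a total problem by admitting an extra kind of violation.

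**Our contribution.** We prove the following, with the dimension $d$ always part of the input.

| | Circuit | Norm | Version | Upper bound |
|---|---|---|---|---|
| [FGMS18] | piecewise linear | $\ell_p$ | promise | $\mathsf{PromiseUEOPL}$ |
| [Ope26, FK26] | general | fixed $\ell_p$ | promise | polynomial time |
| Theorem 5 | piecewise linear | **any** | **total** | $\mathsf{UEOPL}$ |
| Theorem 6 | **general** | **any** | promise | $\mathsf{PromiseUEOPL}$, by a randomized reduction |
| Theorem 9 | **general** | fixed $\ell_p$ | **total** | polynomial time |
| Theorem 10 | **general** | **any** | **total** | polynomially many queries |

In the total versions, the only violation allowed is an explicit pair of points. All four theorems cover nonexpansive maps, so no bound depends on the contraction factor.

In place of slices, we use a recursion on the amount of contraction. A map that contracts by about $1-t$ can be solved with polynomially many calls on maps that contract by about $1-2t$. Running the whole recursion gives a potential line. Following one failing branch gives a violating pair.

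We do not obtain a polynomial-time algorithm for arbitrary norms, and we do not improve the results of [FGMS18] on P-matrix LCPs.

**Related work.** Polynomial query bounds were proved by Chen, Li and Yannakakis for $\ell_\infty$ [CLY25], and by Haslebacher, Lill, Schnider and Weber for all $\ell_p$ [HLSW25]. The latter paper also treats a total version for $\ell_1$, in which a violation is a set of queries that excludes every location for the fixpoint.

For the promise problem, polynomial time was achieved for even $p$ by Daskalakis, Farina and Zhang [DFZ26], for $p=\infty$ by OpenAI [Ope26] (see also [SF26, Fea26]), and for every fixed finite $p$ by Fan and Kim [FK26]. Theorem 9 uses the last two algorithms as subroutines. For $\ell_2$ and $\ell_\infty$ the promise is easy to remove, because a nonexpansive map on a finite set extends to the whole cube. This extension property fails for other $p$.

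Membership of Contraction in the larger class $\mathsf{EOPL}$ follows from $\mathsf{EOPL}=\mathsf{CLS}$ [FGHS23, GHJ+24].

We borrow three ideas. The recursion is an approximate form of the classical resolvent identity for accretive operators [CL71]. Turning a self-reduction with unique answers into a line is due to Harsha, Mitropolsky and Rosen [HMR23]. Using a self-reduction to trace the failure of a program is a standard device in program checking [BK95].

## 2 A Self-Reduction for Contraction

Let $X=[0,1]^d$, and write $|x|$ for the maximum norm. We scale the norm of interest so that
$$2^{-b}|x|\le\|x\|\le|x|,$$
where $b$ is given in unary. For $\ell_p$ we use $\|x\|_p/d$. Thus $X$ has diameter at most $1$. Our reductions build their lines from $f$, $b$ and the accuracy alone. To select a violating pair, we assume that the norm can be approximated to $k$ bits in polynomial time.

An *arithmetic circuit* has gates $+,-,\times,\max,\min$ and rational constants, and its outputs are clipped to $[0,1]$. As in [FGHS23], we require it to be well-behaved: each path contains at most $\log(\text{size})$ multiplications of two non-constant values. A $\mathsf{LinearFIXP}$ circuit has no such multiplications.

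**Definition 1 (Contraction).** Given an arithmetic circuit for $f:X\to X$, a factor $c\in(0,1]$ and $\varepsilon\in(0,1)$, find one of the following.

- (C1) A point $x\in X$ with $\|f(x)-x\|\le\varepsilon$.
- (C2) Points $x,y\in X$ with $\|f(x)-f(y)\|>c\|x-y\|$.

In PL-Contraction the circuit is a $\mathsf{LinearFIXP}$ circuit, and (C1) requires $f(x)=x$. In the promise versions, no solution of type (C2) exists.

It suffices to treat $c=1$. We call a solution of type (C2) for $c=1$ a *violating pair*. The pairs we find satisfy their inequality with a known margin $2^{-\mathrm{poly}}$. Hence it is enough to produce a short list of pairs that contains one of them.

**Anchored problems.** For a *level* $j\ge0$ and an *anchor* $a\in X$, define
$$E_{j,a}(x)=x-f(x)+2^{-j}(x-a).$$
Put $t=2^{-j}$. The zeros of $E_{j,a}$ are the fixpoints of the self-map
$$F_{j,a}(x)=\frac{f(x)+ta}{1+t}$$
of $X$. Each zero satisfies $|f(x)-x|\le t$, so our aim is to reach a high level. Adjacent levels are linked by the identity
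$$E_{j-1,(a+y)/2}(x)=E_{j,a}(x)+t(x-y).\tag{1}$$

Let $\eta\le 1$ be a power of two, and let $\lfloor x\rfloor_\eta$ round each coordinate down to a multiple of $\eta$. Identity (1) suggests the following procedure, in which $K$ is any integer with $K\ge1+\log_2(1/\eta)$.

> **Halve$(j,a,\eta)$.** Set $x_0=a$. For $k=1,\dots,K$:
>
> - If $j=0$, set $x_k=\lfloor(a+f(x_{k-1}))/2\rfloor_\eta$.
> - If $j>0$, set $a_k=\lfloor(a+x_{k-1})/2\rfloor_\eta$, and obtain from a subcall some $x_k\in X$ with $\|E_{j-1,a_k}(x_k)\|\le\eta$.
>
> Return $x_K$.

**Lemma 2.** For every map $f:X\to X$, either $\|E_{j,a}(x_K)\|\le9\eta$, or some $k$ satisfies
$$\|f(x_k)-f(x_{k-1})\|>\|x_k-x_{k-1}\|+\eta.$$

**From a recursion to a line.** A recursion that takes exponential time can be laid out as a line, provided that its answers can be checked.

**Definition 3.** A *checked recursion* has a root call at level $m$. Each call at level $j>0$ makes $K$ successive subcalls at level $j-1$, and calls at level $0$ make none. Polynomial-time procedures

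- compute the next subcall from a call and the answers it has received;
- compute the answer to a call once all of its subcalls are answered;
- accept or reject a proposed answer to a call.

The numbers $m$ and $K$, and the lengths of calls and answers, are polynomially bounded. The root is *reachable*, and so is every subcall made by a reachable call after receiving only accepted answers.

**Lemma 4.** Given a checked recursion, the problem of finding one of the following is in $\mathsf{UEOPL}$.

- (R1) An accepted answer to the root.
- (R2) A reachable call, with accepted answers to all of its subcalls, whose computed answer is rejected.
- (R3) A reachable call with two different accepted answers.

Under the promise that (R2) and (R3) do not occur, the problem is in $\mathsf{PromiseUEOPL}$.

Both lemmas are proved in Appendix A.

## 3 Piecewise Linear Contraction Maps

When $f$ is piecewise linear, we answer the call $(j,a)$ with an exact rational zero of $E_{j,a}$. Halve finds an approximate zero, and a linear program over the piece containing it makes the zero exact.

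Both kinds of failure yield violating pairs. If Halve does not converge, Lemma 2 supplies one. If $x\ne y$ are two zeros of $E_{j,a}$, then $f(x)-f(y)=(1+2^{-j})(x-y)$.

The remaining concern is precision. Each level works with more bits than the level above, and even a constant factor per level would be too much. The growth is only additive because the anchor enters the linear program through its right-hand side. The details are in Appendix B.

**Theorem 5.** For every norm, PL-Contraction is in $\mathsf{UEOPL}$, and its promise version is in $\mathsf{PromiseUEOPL}$.

## 4 General Contraction Maps

For a general circuit the zero of $E_{j,a}$ may be irrational, and approximate zeros are not unique. We therefore answer a call with the *rounding* of the zero.

To check such an answer, we must recover further digits of the zero from it. A Newton-type iteration does so if $f$ is a single polynomial near the zero. We arrange this by perturbing the anchors at random, with one random vector per level. The recursion makes exponentially many adaptive calls, but each lies close to a point that does not depend on the random vector of its own level. This permits a union bound. The details are in Appendix C.

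**Theorem 6.** For every norm, the promise version of Contraction has a randomized polynomial-time reduction to $\mathsf{PromiseUEOPL}$. With probability at least $1-2^{-n}$, where $n$ is the input length, the resulting instance has a single line, and the end of that line gives a solution of type (C1).

## 5 Algorithms for Contraction Maps

**What a failed run tells us.** The analyses in [HLSW25, FK26] compare each query with the unknown fixpoint. When such an algorithm fails, it has excluded every possible location of that point.

**Definition 7.** A *pointed solver* receives query access to an arbitrary map $F:X\to X$, and powers of two $\delta,\gamma\le1/2$. It returns a point $x$ with $\|F(x)-x\|\le\delta$, or it *fails* and returns a set $Q$ of its queries. In the latter case, at least one of the following holds.

- (Q1) Some $x,y\in Q$ satisfy $\|F(x)-F(y)\|>\|x-y\|$.
- (Q2) For every $z\in X$ there is an $x\in Q$ with $\|F(x)-z\|>(1-\gamma)\|x-z\|+\gamma\delta/16$.

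In case (Q2), the set $Q$ need not contain a violating pair. An accurate fixpoint would complete one, but that is the point which the solver failed to find.

**Following the failure.** Suppose that the solver fails on $F_{j,a}$. We attempt the same problem with Halve, and use the solver for the subcalls. If a subcall fails, we abandon the current problem and continue with that subcall. Eventually we reach a problem on which the solver fails but Halve completes. We then hold both a set $Q$ and an accurate fixpoint for the same map.

**Lemma 8.** Let $m=1+\lceil\log_2(1/\varepsilon)\rceil$. Contraction can be solved with $O(m^3)$ calls to a pointed solver, each with $\log(1/(\gamma\delta))=O(m^2)$, and $O(m^3)$ further evaluations of $f$. The remaining work is polynomial in the lengths of the input and of the solver's outputs.

In Appendix D we prove this lemma and construct the solvers that give the following results.

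**Theorem 9.** For every fixed rational $p\ge1$, and for $p=\infty$, Contraction in the $\ell_p$ norm can be solved in deterministic polynomial time. The same holds for PL-Contraction.

**Theorem 10.** For every norm, scaled as in Section 2, Contraction can be solved deterministically with $O(d^2\log^5(2/\varepsilon))$ evaluations of $f$.

The algorithms for Contraction use $f$ as a black box and do not need it to be continuous. Theorem 10 places no bound on the work between queries. Since EndOfMeteredLine needs exponentially many queries [HY17], it rules out a black-box proof that Contraction is $\mathsf{CLS}$-hard for any family of norms fixed in advance.

## 6 Open Problems

The statement we would most like to prove is the following. Our results fall short of it.

**Conjecture 1.** For every norm, Contraction can be solved in quasi-polynomial time.

We have also not removed all three hypotheses of [FGMS18] at once. Without the promise, a call can have many zeros, and the count of reachable anchors in Appendix C is no longer valid.

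**Conjecture 2.** For every norm, Contraction is in $\mathsf{UEOPL}$.

Even a deterministic version of Theorem 6 would be of interest.

## A The Proofs for Section 2

### A.1 Proof of Lemma 2

Write $u_k=x_k-x_{k-1}$ and $v_k=f(x_k)-f(x_{k-1})$. Assume that $\|v_k\|\le\|u_k\|+\eta$ for every $k$. We use $\|u_1\|\le1$ and $2^{1-K}\le\eta$.

*Case $j>0$.* Let $t=2^{-j}$ and $e_k=E_{j,a}(x_k)+tu_k$. Rounding the anchor changes the left side of (1) by at most $2t\eta\le\eta$. Hence $\|e_k\|\le2\eta$. For $k\ge2$ we have
$$e_k-e_{k-1}=(1+2t)u_k-v_k-tu_{k-1}.$$
It follows that $(1+2t)\|u_k\|\le\|u_k\|+t\|u_{k-1}\|+5\eta$, that is,
$$t\|u_k\|\le\tfrac12\bigl(t\|u_{k-1}\|+5\eta\bigr).$$
So $t\|u_K\|\le2^{1-K}+5\eta\le6\eta$, and $\|E_{j,a}(x_K)\|\le8\eta$.

*Case $j=0$.* Let $e_k=2x_k-f(x_{k-1})-a$, so that $\|e_k\|\le2\eta$. For $k\ge2$ we have $e_k-e_{k-1}=2u_k-v_{k-1}$. Thus $\|u_k\|\le\frac12(\|u_{k-1}\|+5\eta)$, and $\|u_K\|\le6\eta$. Finally, $E_{0,a}(x_K)=e_K-v_K$ has norm at most $9\eta$. ∎

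### A.2 Proof of Lemma 4

We reduce to UniqueForwardEOPL, which has a promise-preserving reduction to UniqueEOPL [FGMS20]. An instance consists of a successor circuit $S$ and a potential circuit $V$, with $S(0)\ne0$ and $V(0)=0$. A string $u$ is a *vertex* if $S(u)\ne u$. A solution is one of the following.

- A vertex $u$ such that $S(u)$ is not a vertex or $V(S(u))\le V(u)$.
- Distinct vertices $u,w$ with $V(u)=V(w)$ or $V(u)<V(w)<V(S(u))$.

The promise is that no solution of the second kind exists.

**Vertices.** A vertex holds, for each level $j=m,\dots,1$, a list of $k_j<K$ answers. The lists determine an active call at each level. The root is active at level $m$. The active call at level $j-1$ is the subcall that the active call at level $j$ makes after receiving its list.

We require every listed answer to be accepted for its subcall. This can be tested in polynomial time. We use a canonical encoding in which the all-zero string represents the empty lists. Every other string that fails the test is a self-loop of potential $0$, and we reserve one such string, $\bot$.

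**Potential and successor.** Let $V=\sum_{j=1}^m k_jK^{j-1}$. To compute $S$, answer the active call at level $0$ and append the answer to the list at level $1$. Whenever a list reaches length $K$, compute the answer to its call, empty the list, and append that answer one level up. If a computed answer is rejected, or if the root is answered, let the successor be $\bot$. Otherwise the successor is a vertex, and its potential is larger by exactly one.

**Solutions.** A solution of the first kind is a vertex with successor $\bot$, which gives (R1) or (R2). A solution of the second kind must have $V(u)=V(w)$, so the lists of $u$ and $w$ have equal lengths. Take the highest level at which they differ, and the first differing entry at that level. These two entries are accepted answers to the same reachable call, which gives (R3).

If neither (R2) nor (R3) occurs, the line from $0$ passes through every potential in $\{0,\dots,K^m-1\}$, and each potential belongs to only one vertex. So this line contains every vertex. ∎

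## B The Full Reduction and Proofs for Section 3

**Lemma 11.** For a $\mathsf{LinearFIXP}$ circuit $f$ and an integer $m\ge0$, one can compute an integer $h(f,m)$, polynomial in $m$ and the size of $f$, with the following property. Let $t\in\{0,1,\frac12,\dots,2^{-m}\}$, let $\eta\le1$ be a power of two, and let $a\in X\cap\eta\mathbb Z^d$. Given a rational $x\in X$ with
$$|x-f(x)+t(x-a)|<2^{-h(f,m)}\eta,$$
one can compute in polynomial time an exact zero of this expression in $X$, with denominators at most $2^{h(f,m)}/\eta$.

*Proof.* At each max or min gate, choose an input that attains the value of the gate at $x$. The points of $X$ at which all these choices are valid form a polytope $P\ni x$, on which $f$ is affine. The coefficients of $P$ and of this affine map have polynomial length. Consider the linear program
$$\min\{s:\ y\in P,\ |y-f(y)+t(y-a)|\le s\}.$$

Multiply its rows by integers, independent of $a$ and $\eta$, so that the matrix is integral and the right-hand side has entries in $\eta\mathbb Z$. Choose $h=h(f,m)$ so that $2^h$ bounds all subdeterminants of every matrix that can arise. Hadamard's inequality gives a polynomial bound on $h$.

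By Cramer's rule, an optimal vertex has coordinates in $(\eta/\Delta)\mathbb Z$ for some integer $1\le\Delta\le2^h$. Its value is less than $2^{-h}\eta$, so its value is zero. ∎

**Proof of Theorem 5.** Set $m=h(f,0)+1$ and $h=h(f,m)$. Define
$$\eta_m=1,\qquad\eta_{j-1}=2^{-h-b-4}\eta_j\quad(0\le j\le m),\qquad K=1+\log_2(1/\eta_{-1}).$$
Then $K$ is polynomially bounded. We use the following checked recursion.

- A call is a pair $(j,a)$ with $a\in X\cap\eta_j\mathbb Z^d$. The root is $(m,0)$.
- An answer $x\in X$ is accepted if $E_{j,a}(x)=0$ and its coordinates are written in lowest terms, with denominators at most $2^h/\eta_j$.
- A call runs Halve$(j,a,\eta_{j-1})$. If $|E_{j,a}(x_K)|<2^{-h}\eta_j$, it applies Lemma 11, which gives an accepted answer. Otherwise it returns an invalid string.

We translate the three outcomes of Lemma 4.

In case (R1), the answer satisfies $|x-f(x)|\le2^{-m}<2^{-h(f,0)}$. Lemma 11 with $t=0$ and $\eta=1$ gives an exact fixpoint.

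In case (R2), we have $\|E_{j,a}(x_K)\|\ge2^{-b-h}\eta_j=16\eta_{j-1}$. By Lemma 2, two consecutive iterates form a violating pair.

In case (R3), we have distinct zeros $x,y$ of $E_{j,a}$. Then $\|f(x)-f(y)\|=(1+2^{-j})\|x-y\|$, so they form a violating pair.

In particular, (R2) and (R3) do not occur under the promise. ∎

## C The Full Reduction and Proofs for Section 4

In this appendix $f$ is nonexpansive. By Banach's theorem, $E_{j,a}$ has a unique zero $J_j(a)\in X$. With $t=2^{-j}$ and $z=J_j(a)$, we have $(1+t)(x-z)=f(x)-f(z)+E_{j,a}(x)$. This gives the first of the following inequalities, and the second is the case $x=J_j(a')$:
$$\|x-J_j(a)\|\le2^j\|E_{j,a}(x)\|,\qquad\|J_j(a')-J_j(a)\|\le\|a'-a\|.\tag{2}$$

### C.1 Pieces and walls

Choosing one input at each max or min gate turns the circuit into a polynomial map, which we call a *piece*. The piece *at* a point uses the choices made when evaluating the circuit there, with a fixed rule for ties.

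For each set of choices and each max or min gate, the difference between the gate's inputs is a polynomial. Let $Z$ be the union of the zero sets of those differences that are not identically zero, together with the $2d$ hyperplanes bounding $X$.

Suppose that a ball centred in $X$ avoids $Z$. Then it lies in $X$, and $f$ agrees on the whole ball with the piece at any of its points. This follows by induction over the gates, since each difference is either identically zero or of constant sign on the ball.

Because the circuit is well-behaved, pieces and their Jacobians can be evaluated in polynomial time. For the same reason, there is a polynomially bounded $h$ with two properties:

- $Z$ is the zero set of one nonzero polynomial of degree at most $2^h$.
- Every piece $g$ satisfies $|(Dg(x)-Dg(y))v|\le2^h|x-y||v|$ for $x,y\in X$.

We use the following consequence of the tube bound of Basu and Lerario [BL23]. If $Z\subset\mathbb R^d$ is the zero set of a nonzero polynomial of degree at most $D$, and $Ds\le r$, then the points within Euclidean distance $s$ of $Z$ make up at most a $2^{O(d)}Ds/r$ fraction of any Euclidean ball of radius $r$.

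### C.2 The recursion

Let $m=1+\lceil\log_2(1/\varepsilon)\rceil$, and let $H$ be a sufficiently large polynomial in the input length. Set $\eta_m=2^{-m}$, and for $0\le j\le m$ set
$$\rho_j=2^{-H}\eta_j,\qquad\sigma_j=2^{-2H}\eta_j,\qquad\eta_{j-1}=2^{-3H}\eta_j.$$
Let $K=1+\log_2(1/\eta_{-1})=O(mH)$.

Independently for each level, draw $\xi_j$ uniformly from $[0,1)^d\cap\eta_{j-1}\mathbb Z^d$. A call is a pair $(j,a)$ with $a\in X\cap\eta_j\mathbb Z^d$, and the root is $(m,0)$. For each call define
$$\tilde a=(1-\eta_j/2)a+(\eta_j/2)\xi_j,\qquad z=J_j(\tilde a).$$
The call is *generic* if $z$ is more than $2\rho_j$ from $Z$ in the maximum norm, and each coordinate of $z$ is more than $\sigma_j$ from $\rho_j\mathbb Z$.

**Answering a call.** Run Halve$(j,\tilde a,\eta_{j-1})$ and return $\lfloor x_K\rfloor_{\rho_j}$.

**Checking an answer.** Given $y\in X\cap\rho_j\mathbb Z^d$, let $g$ be the piece at $y$, and put $t=2^{-j}$. Define
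$$A=(1+t)I-Dg(y),\qquad T(x)=x-A^{-1}\bigl((1+t)x-g(x)-t\tilde a\bigr).$$
Starting at $y$, apply $x\mapsto\lfloor T(x)\rfloor_{\eta_{j-1}}$ a total of $K$ times. Reject if $A$ is singular or an iterate leaves $X$. Otherwise accept exactly when the last iterate $x$ satisfies
$$|E_{j,\tilde a}(x)|\le2^{-m-b}\sigma_j\qquad\text{and}\qquad\lfloor x\rfloor_{\rho_j}=y.$$

**Lemma 12.** A generic call has exactly one accepted answer, namely $y=\lfloor z\rfloor_{\rho_j}$. It satisfies $\|y-J_j(a)\|\le\eta_j$ and $\|E_{j,a}(y)\|\le\eta_j$.

*Proof.* If an answer is accepted, then (2) gives $|x-z|\le\sigma_j$ for the last iterate $x$. By genericity, $x$ and $z$ have the same rounding. So the answer is $\lfloor z\rfloor_{\rho_j}$.

Conversely, let $y=\lfloor z\rfloor_{\rho_j}$. The ball $B=\{x:|x-z|\le2\rho_j\}$ avoids $Z$ and has $y$ in its interior. So $f=g$ on $B$, and $\|Dg(y)v\|\le\|v\|$ for all $v$. Hence $\|Av\|\ge t\|v\|$, which gives $|A^{-1}v|\le2^{m+b}|v|$.

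On $B$, the derivative $DT(x)=A^{-1}(Dg(x)-Dg(y))$ therefore has operator norm at most $3\cdot2^{m+b+h}\rho_j\le\frac12$ with respect to $|\cdot|$. Also $T(z)=z$. Each rounded step thus halves the distance to $z$, up to an additive $\eta_{j-1}$. The iterates stay in $B$, and the last one has $|x-z|\le3\eta_{j-1}$. It follows that $|E_{j,\tilde a}(x)|\le2^{b+4}\eta_{j-1}$. Both tests pass when $H\ge m+2b+4$.

Finally, $\|y-z\|\le\rho_j$ and $\|\tilde a-a\|\le\eta_j/2$. The first claimed bound follows from (2). Since $E_{j,a}$ is $3$-Lipschitz and $E_{j,a}(z)=t(\tilde a-a)$, we also have $\|E_{j,a}(y)\|\le3\rho_j+\eta_j/2\le\eta_j$. ∎

**Lemma 13.** There is a polynomially bounded $h'$, independent of $H$, such that a fixed call $(j,a)$ is not generic with probability at most $2^{h'-H}$.

*Proof.* Write $\xi_j=\lfloor\xi\rfloor_{\eta_{j-1}}$, with $\xi$ uniform in $[0,1)^d$. Define $a'$ like $\tilde a$ but using $\xi$, and let $z'=J_j(a')$. By (2), $|z'-z|\le2^b\eta_{j-1}\le\sigma_j$. Also, $z'$ lies in the Euclidean ball of radius $r=2^bd\eta_j$ about $J_j(a)$.

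Let $W$ consist of the points of $X$ in this ball that are within Euclidean distance $3d\rho_j$ of $Z$, or that have a coordinate within $2\sigma_j$ of $\rho_j\mathbb Z$. If the call is not generic, then $z'\in W$. The tube bound gives
$$\operatorname{vol}(W)\le(2r)^d\left(2^{O(d)+h}\frac{3d\rho_j}{r}+\frac{8d\sigma_j}{\rho_j}\right)\le(2r)^d\,2^{O(d)+h-H}.$$

We have $a'=\Phi(z')$ for the map $\Phi(x)=x+2^j(x-f(x))$. This map is $2^{m+b+2}$-Lipschitz in the maximum norm, so $\operatorname{vol}(\Phi(W))\le2^{(m+b+2)d}\operatorname{vol}(W)$. The point $a'$ is uniform in a cube of side $\eta_j/2$. On dividing by the volume of this cube, the powers of $\eta_j$ cancel and the stated bound remains. ∎

### C.3 Proof of Theorem 6

We define sets $\mathcal A_j$ of anchors, starting with $\mathcal A_m=\{0\}$. For $j>0$ and $a\in\mathcal A_j$, consider the exact iteration
$$x_0^*=\tilde a,\qquad a_k^*=(\tilde a+x_{k-1}^*)/2,\qquad x_k^*=J_{j-1}(a_k^*)\qquad(1\le k\le K).$$
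Let $\mathcal A_{j-1}$ consist of all points of $X\cap\eta_{j-1}\mathbb Z^d$ within $\|\cdot\|$-distance $3\eta_{j-1}$ of some such $a_k^*$.

The set $\mathcal A_j$ depends only on $\xi_{j+1},\dots,\xi_m$, so it is independent of $\xi_j$. It has at most $(K2^{(b+3)d})^m$ elements. By Lemma 13, the probability that some call $(j,a)$ with $a\in\mathcal A_j$ is not generic is at most
$$(m+1)\bigl(K2^{(b+3)d}\bigr)^m\,2^{h'-H}.$$
Since $K=O(mH)$, a polynomial choice of $H$ makes this at most $2^{-n}$. Assume from now on that all these calls are generic.

**Every reachable call $(j,a)$ has $a\in\mathcal A_j$.** This holds for the root. Suppose that it holds for a call at level $j>0$, and write $\eta=\eta_{j-1}$. We show by induction on $k$ that the accepted answers it receives satisfy $\|x_k-x_k^*\|\le4\eta$. We have $x_0=x_0^*$. If the bound holds for $k-1$, then $\|a_k-a_k^*\|\le2\eta+\eta$, so $a_k\in\mathcal A_{j-1}$. Lemma 12 and (2) then give $\|x_k-x_k^*\|\le\eta+3\eta$.

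**The promise of Lemma 4 holds.** Every reachable call is generic, so Lemma 12 excludes (R3). It also shows that accepted answers are accurate enough for Halve. By Lemma 2 and (2),
$$|x_K-z|\le9\cdot2^{m+b}\eta_{j-1}\le\sigma_j.$$
So the computed answer is $\lfloor z\rfloor_{\rho_j}$, which is accepted. This excludes (R2).

By Lemma 12, the answer $y$ to the root satisfies $\|f(y)-y\|\le\eta_m+2^{-m}\le\varepsilon$. ∎

## D The Algorithms and Proofs for Section 5

### D.1 Proof of Lemma 8

Set $\delta_m=2^{-m}$ and $\delta_{j-1}=2^{-m-10}\delta_j$ for $0\le j\le m$. Let $K=1+\log_2(1/\delta_{-1})=O(m^2)$.

Let Try$(j,a)$ run the pointed solver on $F_{j,a}$, with $\delta=\delta_j/2$ and $\gamma=2^{-j-1}$. Since $E_{j,a}(x)=(1+2^{-j})(x-F_{j,a}(x))$, a successful run gives $\|E_{j,a}(x)\|\le\delta_j$. The algorithm is as follows.

1. Run Try$(m,0)$. If it succeeds, return its point. Otherwise set $(j,a)=(m,0)$, and let $Q$ be the set it returned.
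2. Run Halve$(j,a,\delta_{j-1})$, answering each subcall by Try$(j-1,a_k)$.
3. If one of these runs fails, replace $(j,a,Q)$ by its level, anchor and returned set, and go to step 2.
4. Otherwise return a violating pair from $Q\cup\{x_0,\dots,x_K\}$.

A point returned in step 1 satisfies $\|f(x)-x\|\le\delta_m+2^{-m}\le\varepsilon$. Step 3 lowers the level, and there are no subcalls at level $0$. So the solver is run at most $1+mK=O(m^3)$ times.

It remains to show that the pair in step 4 exists. Write $t=2^{-j}$, $\eta=\delta_{j-1}$, $F=F_{j,a}$ and $z=x_K$.

If $Q$ satisfies (Q1), it contains points with $\|f(x)-f(y)\|>(1+t)\|x-y\|$, and we are done. If the second alternative of Lemma 2 holds, we are also done. We may therefore assume (Q2) and $\|E_{j,a}(z)\|\le9\eta$.

Let $x\in Q$ be the point that (Q2) provides for $z$. Suppose that $\|f(x)-f(z)\|\le\|x-z\|+\eta$. We have $(1+t)(F(x)-z)=f(x)-f(z)-E_{j,a}(z)$ and $t\le1$. Hence
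$$\|F(x)-z\|\le\frac{\|x-z\|+10\eta}{1+t}\le\Bigl(1-\frac t2\Bigr)\|x-z\|+10\eta.$$
But $\gamma=t/2$ and $10\eta<t\delta_j/64=\gamma\delta/16$. This contradicts (Q2). So $x$ and $z$ form a violating pair, with margin $\eta$. ∎

### D.2 A pointed solver for $\ell_p$

We use the algorithm of Fan and Kim in the following form.

**Theorem 14 ([FK26, Sections 2–5]).** Fix $p\in[1,\infty)$. There is a deterministic algorithm, with a time bound polynomial in $d$ and $\log(1/\varepsilon_0)$, that has the following property for every power of two $\varepsilon_0<1$ and a number $\kappa=\kappa(d,\varepsilon_0)\in(0,\varepsilon_0/4]$. Let $F:X\to X$, and suppose that the set $Q$ of queries made within the time bound satisfies both conditions below.

1. $\|F(x)-F(y)\|_p\le\|x-y\|_p$ for all $x,y\in Q$.
2. Some $z\in X$ has $\|(1-\kappa)F(x)-z\|_p\le(1-\kappa)\|x-z\|_p$ for all $x\in Q$.

Then some $x\in Q$ satisfies $\|F(x)-x\|_1\le\varepsilon_0$.

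Fan and Kim state their theorem for nonexpansive $F$, and the form above is what their proof establishes. In their notation $\kappa=2^{-L-1}$, and $z$ is the fixpoint $z^*$ of $(1-\kappa)F$. They use nonexpansiveness only to derive their inequality (2), which needs condition 2 at a queried point, and their inequality (12), which needs condition 1 at the two ends of a queried edge.

**Proof of Theorem 9.** Let $p<\infty$. Run this algorithm with $\varepsilon_0=\gamma\delta/16$, stopping it at its time bound. At each query, estimate $\|F(x)-x\|$ to within $\delta/4$, and return $x$ if the estimate is at most $3\delta/4$. If this never happens, fail and return all queries. In that case every $x\in Q$ has $\|F(x)-x\|>\delta/2$.

Suppose that the run fails and that neither (Q1) nor (Q2) holds. Then condition 1 holds. Moreover, there is a $z\in X$ such that every $x\in Q$ satisfies
$$\|F(x)-z\|\le(1-\gamma)r+\gamma\delta/16,\qquad\text{where } r=\|x-z\|\le1.$$
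The triangle inequality gives $\delta/2<2r+\delta/16$, so $r>\delta/8$. Therefore $\|F(x)-z\|\le(1-\gamma/2)r$. Since $\kappa\le\gamma\delta/64$, we have $\kappa(1+r)\le2\kappa\le\gamma r/2$, and so
$$\|(1-\kappa)F(x)-z\|\le(1-\gamma/2)r+\kappa\le(1-\kappa)r.$$
This is condition 2. By Theorem 14, some query has $\|F(x)-x\|\le\varepsilon_0<\delta/2$, a contradiction. We thus have a polynomial-time pointed solver.

Now let $p=\infty$. By [Ope26], in the form of [FK26, Theorem 1], a deterministic polynomial-time algorithm queries a point with $\|F(x)-x\|\le\delta$ whenever $F$ is nonexpansive. Run it up to its time bound. If (Q1) does not hold, then $F$ agrees on $Q$ with the nonexpansive self-map of $X$ whose $i$th coordinate is
$$y\mapsto\min\Bigl\{1,\ \min_{x\in Q}\bigl(F(x)_i+|y-x|\bigr)\Bigr\}.$$
The run is then also a run on that map, so it succeeds. Again we have a pointed solver.

Lemma 8 now proves the claim for Contraction. For PL-Contraction, take $\varepsilon=2^{-h(f,0)-b-1}$, and apply Lemma 11 with $t=0$ to a solution of type (C1). ∎

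### D.3 A pointed solver for every norm

We follow the centerpoint method of [CLY25, HLSW25]. A theorem from social choice provides a centerpoint in any norm.

**Theorem 15 ([Gre79]).** Let $N$ voters have continuous convex preferences on a nonempty compact convex set $X\subset\mathbb R^d$. There is an $x'\in X$ such that no point of $X$ is strictly preferred to $x'$ by more than $dN/(d+1)$ voters.

**Proof of Theorem 10.** Put $\eta=\gamma\delta/16$, and start with the set of candidates $X\cap\eta\mathbb Z^d$. Regard each candidate as a voter who prefers points nearer to it in the norm.

While candidates remain, take $x'$ from Theorem 15 and query $x=\lfloor x'\rfloor_\eta$. Return $x$ if $\|F(x)-x\|\le\delta$. Otherwise delete every candidate $w$ with $\|F(x)-w\|\ge\|x'-w\|$. This deletes at least a $1/(d+1)$ fraction of the candidates. So the solver makes $O(d^2\log(1/(\gamma\delta)))$ queries.

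Suppose that all candidates are deleted, and let $z\in X$. Let $x$ be the query that deleted $\lfloor z\rfloor_\eta$, and put $r=\|x-z\|$. Then $\|F(x)-z\|\ge r-3\eta$. If we also had $\|F(x)-z\|\le(1-\gamma)r+\eta$, then $r\le4\eta/\gamma=\delta/4$. This would give $\|F(x)-x\|\le2r+\eta<\delta$, so $x$ would have been returned. Hence (Q2) holds, and we have a pointed solver.

By Lemma 8, the total number of evaluations is $O(m^3\cdot d^2m^2)=O(d^2\log^5(2/\varepsilon))$. ∎
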